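\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\title{Randomized polynuclear growth with a columnar defect:\\ a short proof of the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Beffara, Sidoravicius and Vares
  on the speed of randomized polynuclear growth above a columnar defect.
  A single explicit supermartingale gives the law of large numbers at every
  edge and for every strength of the defect.
\end{abstract}

\section{Background and statement of the result}

Suppose that an interface grows at random, and that matter is deposited a
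little faster at one place than elsewhere. Does the interface move faster
there, or is the excess carried away? This question has been studied
experimentally for combustion fronts in paper \cite{Myllys}, and it is closely
related to the slow bond problem of Janowsky and Lebowitz \cite{JL}. For that
problem, and for Poissonian last-passage percolation with a reinforced line,
Basu, Sidoravicius and Sly \cite{BSS} showed that an arbitrarily weak defect
changes the law of large numbers.

\smallskip

\noindent The \emph{randomized polynuclear growth} model (RPNG) of Beffara,
Sidoravicius and Vares \cite{BSV} behaves differently. Starting from a flat
substrate, it piles up plateaux of height one above the edges
$e_x=\langle x,x+1\rangle$ of $\ZZ$. Informally, the rules are these:
\begin{itemize}
\item On each edge a new plateau of width one is \emph{nucleated} at rate
  $\lambda$. The edge $e_0$ carries a \emph{columnar defect}: there the rate
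  is $\lambda+\lambda_0$.
\item The ends of the plateaux perform symmetric random walks of rate $1$,
  except that moves creating an overhang are forbidden. Plateaux of the same
  layer merge on contact, and a plateau of width zero is removed.
\end{itemize}
Write $h_t(x)$ for the height above $e_x$ at time $t$, and
$\lambda_c(\lambda)$ for the infimum of those $\lambda_0$ for which the
asymptotic speed of $h_t(0)$ is larger than without the defect. The following
statement contains the main theorem of \cite{BSV}, together with the laws of
large numbers obtained there away from the defect and in its absence.

\begin{thm}\label{thm:main}
  Let $\lambda\geqslant0$ and $\lambda_0\geqslant0$. Almost surely,
  $$
  \lim_{t\to\infty}\frac{h_t(0)}{t}=\lambda+\max\{\lambda_0-1,0\}
  \qquad\text{and}\qquad
  \lim_{t\to\infty}\frac{h_t(x)}{t}=\lambda\quad\text{for all }x\neq0 .
  $$
  Consequently $\lambda_c(\lambda)=1$ for every $\lambda$.
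\end{thm}

The only earlier proof known to us is the original one. It first treats the
homogeneous process, by dominating occupation numbers with random walks and
averaging heights over blocks. It then couples the processes with and without
the defect, represents their difference by virtual particles, and checks case
by case that these move symmetrically. A gambler's ruin estimate controls them
when $\lambda_0>3+\lambda$, monotonicity transfers the conclusion to smaller
$\lambda_0$, and the cases $\lambda_0\leqslant1$ and $\lambda_0>1$ are then
finished separately.

None of these steps is needed here. We subtract from each height its announced
linear growth, and observe that the drift of the remainder is a flow from
higher values to lower ones. Such a flow cannot increase a sum of
exponentials. This gives a supermartingale, and the theorem follows from its
boundedness. The computation is the same for all $\lambda$ and $\lambda_0$, and
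uses no result of \cite{BSV}.

\medskip

\noindent{\bf Comment.} The tools are classical, and our contribution is to
combine them for this model. The cancellation of symmetric jumps in a sum of
heights already appears in \cite[Proposition~1]{BSV}. Sums of exponentials are
a standard potential in load balancing, notably in the work of Peres, Talwar
and Wieder \cite{PTW} (see also \cite{LoS}), and summable weights are a
standard way to handle infinite systems \cite{LS}. The sign inequality in
Lemma~\ref{lem:flow} is the monotonicity of the subdifferential of the absolute
value, which underlies the theory of the total variation flow; see \cite{KSS}
for that flow on graphs, and \cite{BBJ} for total variation methods in
consensus problems.

\medskip

\noindent{\bf Structure of the paper.} Section~\ref{sec:construction} recalls
the definition of the process and reads off the jump rates of the heights.
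Section~\ref{sec:centered} builds the supermartingale.
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}, and ends with two
by-products of the argument.

\section{Construction of the process: particles and heights}
\label{sec:construction}

\subsection{The particle system}

As in \cite{BSV}, left ends of plateaux are called $\ell$--particles and right
ends $r$--particles. They live on the sites of $\ZZ$, which are initially
empty. Two particles of opposite types at the same site annihilate at once.
Put $\nu_x=\lambda+\lambda_0\one_{\{x=0\}}$. Each edge $e_x$ carries five
Poisson processes of marks, all independent:
\begin{itemize}
\item \emph{Nucleations}, of rate $\nu_x$. Each adds an $\ell$--particle at $x$
  and an $r$--particle at $x+1$.
\item \emph{Arrows}, of rate $1/2$ for each of the two directions and each of
  the two types. An arrow moves one particle of its type across $e_x$ in its
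  direction, provided there is such a particle at its source.
\end{itemize}
Up to any fixed time, the edges without marks almost surely cut $\ZZ$ into
finite intervals, in each of which the marks can be applied in order. This
defines the process. Martingales will refer to the filtration of the marks.

\subsection{The height function}

The height $h_t(x)$ starts from $0$ and is right-continuous. It goes up by one
at a nucleation on $e_x$, and when $e_x$ is crossed by an $\ell$--particle
moving left or an $r$--particle moving right. It goes down by one at the two
opposite crossings. Hence $h_t(x)-h_t(x-1)$ is the number of $\ell$--particles
minus the number of $r$--particles at site $x$, since every mark changes both
quantities by the same amount. Thus, with $\sgn 0=0$,
$$
\sigma_t(x):=\sgn\bigl(h_t(x)-h_t(x-1)\bigr)
$$
equals $1$, $-1$ or $0$ according as $x$ holds $\ell$--particles,
$r$--particles or nothing. All that we shall use about the dynamics is that
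$h_t(x)$ jumps by
\begin{equation}\label{eq:rates}
  +1\ \text{ at rate }\nu_x,\qquad
  \sigma_t(x+1)\ \text{ at rate }\tfrac12,\qquad
  -\sigma_t(x)\ \text{ at rate }\tfrac12 .
\end{equation}
We say that a process $X$ has \emph{drift} $D$ if $X_t-\int_0^tD_s\,\dd s$ is a
martingale. In particular $h_t(x)$ has drift
\begin{equation}\label{eq:drift}
  b_t(x):=\nu_x+\tfrac12\bigl(\sigma_t(x+1)-\sigma_t(x)\bigr).
\end{equation}

\section{Behavior of the centered heights}
\label{sec:centered}

\subsection{The candidate speeds}

Let $v_x=\lambda+\max\{\lambda_0-1,0\}\one_{\{x=0\}}$ be the speeds announced
in Theorem~\ref{thm:main}. They satisfy a deterministic version of
\eqref{eq:drift}. Indeed, put $a=\min\{\lambda_0,1\}$, and let $c_x=a$ for
$x\leqslant0$ and $c_x=-a$ for $x\geqslant1$. Then for every $x$,
\begin{equation}\label{eq:speeds}
  v_x=\nu_x+\tfrac12(c_{x+1}-c_x),\qquad |c_x|\leqslant1,\qquad
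  c_x(v_x-v_{x-1})=|v_x-v_{x-1}| .
\end{equation}
The first identity says that $\max\{\lambda_0-1,0\}=\lambda_0-a$. The last one
reads $0=0$ unless $\lambda_0>1$ and $x\in\{0,1\}$, in which case it holds
because $c_0=1$ and $c_1=-1$.

\medskip

\noindent{\bf Notation:} $u_t(x):=h_t(x)-tv_x$ and
$J_t(x):=\frac12\bigl(\sigma_t(x)-c_x\bigr)$. Note that $|J_t(x)|\leqslant1$.

\begin{lem}\label{lem:flow}
  For all $x\in\ZZ$ and $t\geqslant0$,
  $$
  b_t(x)-v_x=J_t(x+1)-J_t(x)
  \qquad\text{and}\qquad
  J_t(x)\bigl(u_t(x)-u_t(x-1)\bigr)\geqslant0 .
  $$
\end{lem}

\begin{proof}
  For the identity, subtract \eqref{eq:speeds} from \eqref{eq:drift}. For the
  inequality, let $p=h_t(x)-h_t(x-1)$ and $q=t(v_x-v_{x-1})$, so that
  $\sigma_t(x)p=|p|$ and $c_xq=|q|$. Twice the product in question is
  \[
  (\sigma_t(x)-c_x)(p-q)
  =\bigl(|p|-c_xp\bigr)+\bigl(|q|-\sigma_t(x)q\bigr)\geqslant0 .\qedhere
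  \]
\end{proof}

\subsection{An exponential supermartingale}

Set $K=\lambda+\lambda_0+3$.

\begin{prp}\label{prp:super}
  For every real $\theta$ with $0<|\theta|\leqslant1$, the process
  $$
  Z^\theta_t:=\sum_{x\in\ZZ}
  \exp\bigl(\theta u_t(x)-|\theta x|-K\theta^2t\bigr)
  $$
  is a right-continuous supermartingale, and $Z^\theta_0<\infty$.
\end{prp}

\begin{proof}
  Write $Z^\theta_t=\sum_xw_xg_x$, where $w_x=\ee^{-|\theta x|}$ and
  $g_x=\exp(\theta u_t(x)-K\theta^2t)$. We omit $t$ from the notation when
  possible.

  \smallskip

  \noindent{\bf Step 1.} The number of marks on $e_x$ up to time $T$ is Poisson
  with mean at most $KT$, and it bounds $|h_t(x)|$ for $t\leqslant T$. Also
  $|v_x|\leqslant K$. So $E\sup_{t\leqslant T}g_x$ is bounded uniformly in $x$,
  and $\sum_xw_x\sup_{t\leqslant T}g_x$ is integrable. By dominated
  convergence, $Z^\theta$ is integrable and right-continuous, its drift can be
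  computed term by term, and the series below converge absolutely.

  \smallskip

  \noindent{\bf Step 2.} By \eqref{eq:rates}, $g_x$ has drift
  $$
  D_x=g_x\Bigl[\nu_x(\ee^{\theta}-1)
  +\tfrac12(\ee^{\theta\sigma(x+1)}-1)
  +\tfrac12(\ee^{-\theta\sigma(x)}-1)-\theta v_x-K\theta^2\Bigr].
  $$
  Using $\ee^z-1\leqslant z+z^2$ for $|z|\leqslant1$, and then the identity in
  Lemma~\ref{lem:flow}, we get
  \begin{equation}\label{eq:onesite}
    D_x\leqslant g_x\bigl[\theta(b(x)-v_x)+(\nu_x+1-K)\theta^2\bigr]
    \leqslant\theta g_x\bigl(J(x+1)-J(x)\bigr)-2\theta^2g_x .
  \end{equation}

  \noindent{\bf Step 3.} Summation by parts gives
  $$
  \sum_x\theta w_xg_x\bigl(J(x+1)-J(x)\bigr)
  =-\sum_xw_{x-1}J(x)\,\theta(g_x-g_{x-1})
  +\sum_x\theta J(x)(w_{x-1}-w_x)g_x .
  $$
  Whatever the sign of $\theta$, the number $\theta(g_x-g_{x-1})$ has the sign
  of $u(x)-u(x-1)$. By the inequality in Lemma~\ref{lem:flow}, every term of
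  the first sum on the right is therefore non-negative. The second sum is at
  most $2\theta^2\sum_xw_xg_x$, because
  $|w_{x-1}-w_x|\leqslant(\ee^{|\theta|}-1)w_x\leqslant2|\theta|w_x$. Together
  with \eqref{eq:onesite}, this shows that the drift $\sum_xw_xD_x$ of
  $Z^\theta$ is non-positive.
\end{proof}

\section{Proof of Theorem 1}
\label{sec:proof}

Recall the maximal inequality: a non-negative right-continuous supermartingale
$Z$ satisfies $P(\sup_tZ_t\geqslant A)\leqslant EZ_0/A$ for all $A>0$. Hence
$S_\theta:=\sup_tZ^\theta_t$ is almost surely finite. Keeping only one term of
the sum defining $Z^\theta_t$, we find that for all $x$ and $t$,
\begin{equation}\label{eq:final}
  \theta u_t(x)\leqslant K\theta^2t+|\theta x|+\log S_\theta .
\end{equation}
Take $\theta=\pm1/n$. Almost surely, for all $x\in\ZZ$ and all integers
$n\geqslant1$,
$$
\limsup_{t\to\infty}\Bigl|\frac{h_t(x)}t-v_x\Bigr|\leqslant\frac Kn .
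$$
Letting $n\to\infty$ proves the theorem. \qed

\bigskip

\noindent{\bf Remark 1} (rate of convergence). Let $0<r\leqslant2KT$. We have
$Z_0^\theta=1+2/(\ee^{|\theta|}-1)\leqslant3/|\theta|$. So \eqref{eq:final} and
the maximal inequality, applied with $\theta=\pm r/(2KT)$, give
$$
P\bigl(|h_t(x)-tv_x|\geqslant|x|+r\text{ for some }x\in\ZZ,\ t\leqslant T\bigr)
\leqslant\frac{12KT}{r}\,\ee^{-r^2/(4KT)} .
$$
With $T=2^n$ and $r=2\sqrt{KT\log T}$, the Borel--Cantelli lemma yields
$h_t(x)=tv_x+O(\sqrt{t\log t})$ almost surely for each $x$. This includes the
critical case $\lambda_0=1$.

\medskip

\noindent{\bf Remark 2} (other defects). Let $(\nu_x)$ be any bounded family of
nucleation rates, and put $K=\sup_x\nu_x+3$. The proof applies unchanged, and
shows that $h_t(x)/t\to v_x$ almost surely whenever $(v,c)$ solves
\eqref{eq:speeds}. A solution always exists. Indeed, \eqref{eq:speeds} is the
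optimality condition for the Rudin--Osher--Fatemi functional \cite{ROF,KSS}
$$
\sum_x(v_x-\nu_x)^2+\sum_x|v_x-v_{x-1}| .
$$
One minimizes it on the interval $[-n,n]$, with $c_{-n}=c_{n+1}=0$, and passes
to a pointwise limit along a subsequence, using $|c_x|\leqslant1$ and
$|v_x-\nu_x|\leqslant1$. For example, if the extra rate $\lambda_0$ is placed
on each of $e_0,\dots,e_{m-1}$, take $a=\min\{m\lambda_0,1\}$ and let $c$
decrease linearly from $c_0=a$ to $c_m=-a$, being constant on either side. The
speed above the defect is then $\lambda+\max\{\lambda_0-1/m,0\}$, so the
critical strength is $1/m$.

\begin{thebibliography}{99}

\bibitem{BSS} Basu, R., Sidoravicius, V., Sly, A.: Last passage percolation
  with a defect line and the solution of the slow bond problem.
  arXiv:1408.3464

\bibitem{BSV} Beffara, V., Sidoravicius, V., Vares, M.E.: Randomized
  polynuclear growth with a columnar defect. Probab. Theory Related Fields
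  \textbf{147}, 565--581 (2010). arXiv:math/0702012

\bibitem{BBJ} Ben-Ameur, W., Bianchi, P., Jakubowicz, J.: Robust consensus in
  distributed networks using total variation. arXiv:1309.7264

\bibitem{JL} Janowsky, S.A., Lebowitz, J.L.: Finite-size effects and shock
  fluctuations in the asymmetric simple-exclusion process. Phys. Rev. A
  \textbf{45}, 618--625 (1992)

\bibitem{KSS} Kirisits, C., Scherzer, O., Setterqvist, E.: Invariant
  $\varphi$-minimal sets and total variation denoising on graphs.
  arXiv:1807.10514

\bibitem{LS} Liggett, T.M., Spitzer, F.: Ergodic theorems for coupled random
  walks and other systems with locally interacting components. Z. Wahrsch.
  Verw. Gebiete \textbf{56}, 443--468 (1981)

\bibitem{LoS} Los, D., Sauerwald, T.: An improved drift theorem for balanced
  allocations. arXiv:2308.11083

\bibitem{Myllys} Myllys, M., et al.: Effect of a columnar defect on the shape
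  of slow-combustion fronts. Phys. Rev. E \textbf{68}, 051103 (2003)

\bibitem{PTW} Peres, Y., Talwar, K., Wieder, U.: Graphical balanced allocations
  and the $(1+\beta)$-choice process. Random Structures Algorithms
  \textbf{47}, 760--775 (2015)

\bibitem{ROF} Rudin, L.I., Osher, S., Fatemi, E.: Nonlinear total variation
  based noise removal algorithms. Physica D \textbf{60}, 259--268 (1992)

\end{thebibliography}

\end{document}
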